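\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\noi}{\noindent}

\title{\bf The Eggeling--Werner data hiding scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the worst-case security of data hiding with Werner states of $n$
qudits of dimension $d$, when the qudits are grouped into arbitrary
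coalitions. We obtain:
\begin{itemize}
\item The exact optimal bias, $1-\prod_{k=1}^{n-1}\frac{d-k}{d+k}$, when every
coalition holds one qudit. The formula holds for LOCC and separable
measurements whenever $d\geq n$, and for PPT measurements whenever its value is
at most $1/2$.

\item The optimal bias, up to an absolute constant, for all coalition sizes and
$d\geq n^2$, when the states are invariant under permutations inside the
coalitions.

\item The optimal bias for arbitrary Werner states, all coalition sizes and
$d\geq n^2$, up to a factor polynomial in the size $n_2$ of the second largest
coalition. A dimension polynomial in $n$ guarantees security if and only if
$n_2=O(\log n/\log\log n)$.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper concerns the data hiding scheme of Eggeling and Werner \cite{ew}, a
multiparty version of the scheme of DiVincenzo, Leung and Terhal \cite{dlt}. A
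bit is encoded in one of two \emph{Werner states}, that is, states on
$(\C^d)^{\otimes n}$ commuting with $U^{\otimes n}$ for every unitary $U$. The
$n$ qudits are divided among coalitions. A coalition may do anything to its own
qudits, but it communicates with the others only classically. The two states
are chosen to have the same expectation on every permutation of the qudits that
preserves each coalition. The problem is to find the largest bias with which
the bit can then be guessed, as a function of $d$ and of the coalition sizes.
Earlier work on this problem is of two kinds.

Eggeling and Werner \cite{ew} showed that, for arbitrary coalitions, the bias
is at most $c/d$ with $c$ depending only on $n$. They deferred the estimation
of $c$, and as far as we know its growth has not been determined for general
coalitions. Theorems \ref{main-inv} and \ref{main-gen} below give upper and
lower bounds that determine this growth.

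When every coalition holds a single qudit, Harrow \cite{h} bounded the bias by
$O(n^2/\sqrt d)$. Akresh, Beckey and Leditzky \cite{abl} recently improved this
to the optimal order $O(n^2/d)$. Theorem \ref{main-exact} below replaces the
order of magnitude by the exact value.

We now fix notation and state the three theorems.

A \emph{pattern} is a set partition $\cP=(P_1,\ldots,P_r)$ of
$[n]=\{1,\ldots,n\}$ into $r\geq2$ blocks, the coalitions. We put $n_i=|P_i|$
and number the blocks so that $n_1\geq n_2\geq\cdots\geq n_r$. For
$A\subseteq[n]$, let $S_A$ be the group of permutations of $A$, and put
$S_\cP=S_{P_1}\times\cdots\times S_{P_r}$. The group $S_n$ acts on
$(\C^d)^{\otimes n}$ by permuting the factors. Werner states $\rho,\rho'$ are
\emph{$\cP$-equivalent} if $\tr(\rho\sigma)=\tr(\rho'\sigma)$ for all
$\sigma\in S_\cP$.

A \emph{test} is an operator $M$ on $(\C^d)^{\otimes n}$ with $0\leq M\leq1$.
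It is an \emph{LOCC test} if the coalitions can carry out the measurement
$\{M,1-M\}$ by local operations and classical communication. It is
\emph{separable} if $M$ and $1-M$ are both sums of tensor products, over the
blocks, of positive operators. It is \emph{PPT} if $0\leq M^{\Gamma_A}\leq1$
for every union $A$ of blocks, where $\Gamma_A$ transposes the factors in $A$.
LOCC tests are separable, and separable tests are PPT. For each of these three
classes $\mathrm X$ define
\[
\beta_{\mathrm X}(\cP,d)=\sup\;\tr\bigl(M(\rho-\rho')\bigr),
\]
where $M$ runs over the tests in $\mathrm X$ and $(\rho,\rho')$ over the pairs
of $\cP$-equivalent Werner states.

If all blocks are singletons, any two Werner states are equivalent, and we
write $\beta_{\mathrm X}(n,d)$. The \emph{collision test} measures every qudit
in the standard basis and accepts if two outcomes agree. For $n=2$ it
distinguishes the symmetric from the antisymmetric state with bias $2/(d+1)$,
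which is known to be optimal (see \cite{mww}). For $d\geq n$ set
\[
b(n,d)=1-\prod_{k=1}^{n-1}\frac{d-k}{d+k}.
\]

\begin{theorem}\label{main-exact}
Let $d\geq n\geq2$.

\noi (i) $\beta_{\LOCC}(n,d)=\beta_{\SEP}(n,d)=b(n,d)$. This value is attained
by the collision test on the symmetric and antisymmetric states.

\noi (ii) If $b(n,d)\leq1/2$, and in particular if $d\geq3n^2/2$, then
$\beta_{\PPT}(n,d)=b(n,d)$.

\noi (iii) In all cases $\beta_{\PPT}(n,d)\leq n(n-1)/d$.
\end{theorem}

We do not know whether the equality in part (ii) persists when $b(n,d)>1/2$. In
that range the collision test already breaks the scheme.

For a general pattern, let $\beta^{\inv}_{\mathrm X}(\cP,d)$ be the supremum
above restricted to states that commute with $S_\cP$. This class contains the
four-party examples in \cite{ew}, and every unitarily invariant mixture of
tensor powers. The number of pairs of qudits lying in different coalitions is
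\[
N(\cP)=\sum_{i<j}n_in_j.
\]

\begin{theorem}\label{main-inv}
For every pattern $\cP$ and every $d\geq n^2$,
\[
\frac{N(\cP)}{4d}\;\leq\;\beta^{\inv}_{\LOCC}(\cP,d)\;\leq\;
\beta^{\inv}_{\PPT}(\cP,d)\;\leq\;\frac{8N(\cP)}{d}.
\]
\end{theorem}

One pair of states covered by this theorem consists of copies of a common Haar
random vector and copies of independent Haar random vectors, one for each
coalition. That pair was treated, also by partial transposition, by Ananth,
Gulati and Lin \cite{agl}. Corollary \ref{batch} applies the theorem to mixed
states measured a few copies at a time.

Without the invariance, the bias can be much larger than $n^2/d$. Let $D(m)$ be
the largest dimension of an irreducible representation of $S_m$, with $D(0)=1$,
and put
\[
L(\cP)=\sum_{i<j}n_in_j\,D(n_j-1).
\]
Thus each pair of coalitions is weighted according to the smaller of the two.

\begin{theorem}\label{main-gen}
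For every pattern $\cP$ and every $d\geq n^2$,
\[
\frac1{128}\min\left\{1,\frac{L(\cP)}{n_2^3\,d}\right\}\;\leq\;
\beta_{\LOCC}(\cP,d)\;\leq\;\beta_{\PPT}(\cP,d)\;\leq\;
\frac{8n_2\,L(\cP)}{d}.
\]
\end{theorem}

So the best constant in the theorem of Eggeling and Werner is $L(\cP)$, up to a
power of $n_2$ that we do not determine. This uncertainty is small compared with
$D(n_2-1)=\sqrt{n_2!}\;e^{-O(\sqrt{n_2})}$. A single coalition, however large,
does not raise the required dimension above order $n^2$. Two large coalitions
make it superpolynomial (Corollary \ref{poly}).

All the PPT bounds come from one factorization, proved in Section 3, of the
part of a Werner state supported on a double coset of a Young subgroup. For the
inclusion $S_k\subset S_{k+1}$ it gives a two-sided operator inequality
involving a Jucys--Murphy element. In Section 4 we sum these inequalities along
$S_1\subset\cdots\subset S_n$ to obtain the PPT statements of Theorem
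\ref{main-exact}. For larger coalitions the factorization loses a factor equal
to a branching multiplicity, and this leads to Theorems \ref{main-inv} and
\ref{main-gen} in Section 5.

A word on normalization: some authors define the bias as
$\tr((2M-1)(\rho-\rho'))$, which is twice the quantity used here.

\section{The $S_n$-module $(\C^d)^{\otimes n}$}

From now on $d\geq n$. We recall Schur--Weyl duality (see \cite{gw,m}). As a
module for $U(d)\times S_n$,
\begin{equation}\label{sw}
(\C^d)^{\otimes n}\cong\bigoplus_{\lambda\vdash n}Q^\lambda\otimes V^\lambda,
\qquad
\dim Q^\lambda=\frac{\dim V^\lambda}{n!}\prod_{\square\in\lambda}
\bigl(d+c(\square)\bigr).
\end{equation}
Here the $Q^\lambda$ are pairwise inequivalent irreducible $U(d)$-modules, the
$V^\lambda$ are the irreducible $S_n$-modules, and the content $c(\square)$ of
a box is its column number minus its row number. In particular $\C[S_n]$ acts
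faithfully, and we identify it with the commutant of the operators
$U^{\otimes n}$.

We write elements of $\C[S_n]$ as $x=\sum_\sigma x(\sigma)\sigma$ and denote
the identity permutation by $e$. By passing to the regular representation we
see that $x\geq0$ if and only if the matrix
$(x(\sigma\sigma'^{-1}))_{\sigma,\sigma'}$ is positive semidefinite. Hence
positivity is preserved when we discard the terms of $x$ outside a subgroup.

Let $\tau=d^{-n}\tr$ be the normalized trace, and write $\tau|Z|$ for the
corresponding trace norm of an operator $Z$. Every Werner state has the form
\begin{equation}\label{rep}
\rho=\frac{x}{d^n\tau(x)},\qquad x\in\C[S_n],\quad x\geq0,\quad x(e)=1,
\end{equation}
and we then say that $x$ \emph{represents} $\rho$. The \emph{Jucys--Murphy
elements} are $X_k=\sum_{i<k}(i\;k)$. Put
\[
z_+=\prod_{k=1}^{n-1}\Bigl(1+\frac kd\Bigr),\qquad
z_-=\prod_{k=1}^{n-1}\Bigl(1-\frac kd\Bigr),
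\]
so that $b(n,d)=1-z_-/z_+$. We shall need the estimate
\begin{equation}\label{ratio}
\frac{z_+}{z_-}=\prod_{k=1}^{n-1}\Bigl(1+\frac{2k}{d-k}\Bigr)
\leq\exp\Bigl(\frac{n(n-1)}{d-n+1}\Bigr).
\end{equation}
For $A\subseteq[n]$, let $U_A$ act as $U$ on each factor in $A$ and as the
identity elsewhere. The \emph{twirl} on $A$ is the Haar average
$T_A(Z)=\int U_AZU_A^*\,dU$.

The next lemma lists some standard facts. Part (i) is a form of
\cite[Lemma 1]{h}.

\begin{lemma}\label{basic}
(i) If $x\in\C[S_n]$ and $x\geq0$, then $z_-\,x(e)\leq\tau(x)\leq z_+\,x(e)$.

\noi (ii) $T_A$ preserves positivity and the trace, and does not increase the
trace norm. It commutes with $\Gamma_A$, and with left and right multiplication
by any permutation that preserves $A$.

\noi (iii) Let $\cP$ be a pattern and $\rho$ a Werner state. Put $\rho_r=\rho$
and $\rho_{i-1}=T_{P_i}(\rho_i)$ for $i=r,\ldots,2$. Then $\rho_i$ is the
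orthogonal projection of $\rho$, in the Hilbert--Schmidt inner product, onto
the group algebra of
\[
S_{P_1\cup\cdots\cup P_i}\times S_{P_{i+1}}\times\cdots\times S_{P_r}.
\]
In particular, $\rho$ and $\rho'$ are $\cP$-equivalent if and only if
$\rho_1=\rho'_1$.
\end{lemma}

\begin{proof}
(i) We have $\tau(\sigma)=d^{\cyc(\sigma)-n}$, where $\cyc(\sigma)$ is the
number of cycles of $\sigma$. By the identity of Jucys \cite{j},
\[
G:=\sum_{\sigma\in S_n}d^{\cyc(\sigma)-n}\sigma
=\prod_{k=1}^n\Bigl(1+\frac{X_k}d\Bigr).
\]
The $X_k$ are commuting Hermitian operators with $\|X_k\|\leq k-1$, so
$z_-\leq G\leq z_+$. Now $\tau(x)=(xG)(e)$, and $y\mapsto y(e)$ is a positive
trace on $\C[S_n]$.

(ii) We have $(U_AZU_A^*)^{\Gamma_A}=\overline U_AZ^{\Gamma_A}\overline
U_A^{\,*}$, and $\overline U$ is again Haar distributed. A permutation
preserving $A$ commutes with $U_A$. The other assertions hold for any average
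of unitary conjugations.

(iii) Conjugate $\rho$ by $U_0$ on $P_1\cup\cdots\cup P_i$ and by $U_l$ on
$P_l$ for each $l>i$. As $\rho$ is a Werner state, this is the same as
conjugating only by $U_lU_0^{-1}$ on $P_l$ for each $l>i$. Averaging gives
$\rho_i=T_{P_1\cup\cdots\cup P_i}T_{P_{i+1}}\cdots T_{P_r}(\rho)$. This product
of twirls is the orthogonal projection onto the commutant of the unitaries
involved, and (\ref{sw}) identifies that commutant.
\end{proof}

We shall also need the norm of a twirled maximally entangled vector. The
partial transpose of the flip on $\C^d\otimes\C^d$ is $\phi\phi^*$, where
$\phi=\sum_ie_i\otimes e_i$.

\begin{lemma}\label{twirl}
Let $w$ be a product of $j$ disjoint transpositions, each exchanging a point of
$A$ with a point outside $A$, and let $\Phi=w^{\Gamma_A}$. Then $\Phi\geq0$ and
$\|T_A(\Phi)\|\leq\binom dj^{-1}$.
\end{lemma}

\begin{proof}
We may ignore the factors fixed by $w$. Then $\Phi=(\phi\phi^*)^{\otimes j}$,
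which is positive. Identify $(\C^d)^{\otimes j}\otimes(\C^d)^{\otimes j}$ with
the operators on $(\C^d)^{\otimes j}$, so that $U_A\phi^{\otimes j}$ becomes
$U^{\otimes j}$. For such an operator $u$ and $\lambda\vdash j$, let
$u_\lambda$ be the diagonal block of $u$ on $Q^\lambda\otimes V^\lambda$. Schur
orthogonality and the Cauchy--Schwarz inequality give
\[
\langle u,T_A(\Phi)u\rangle=\int|\tr(u^*U^{\otimes j})|^2\,dU
=\sum_{\lambda\vdash j}\frac{\|\tr_{V^\lambda}u_\lambda\|_2^2}{\dim Q^\lambda}
\leq\sum_{\lambda\vdash j}\frac{\dim V^\lambda}{\dim Q^\lambda}\,
\|u_\lambda\|_2^2.
\]
The box containing $k$ in a standard tableau has content at least $1-k$. By
(\ref{sw}), therefore, $\dim Q^\lambda\geq\binom dj\dim V^\lambda$.
\end{proof}

It is well known that transposing a tensor factor of dimension $k$ multiplies
the trace norm by at most $k$. In the presence of a symmetry, the dimension can
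be replaced by a multiplicity.

\begin{lemma}\label{mult}
Let $W$ be a unitary representation of a finite group in which every
irreducible has multiplicity at most $\kappa$. Let $Y$ be an operator on
$W\otimes W'$ commuting with the action on $W$, and let $Y^\gamma$ be its
partial transpose on $W$, in any orthonormal basis. Then
$\|Y^\gamma\|_1\leq\kappa\|Y\|_1$.
\end{lemma}

\begin{proof}
A change of orthonormal basis conjugates $Y^\gamma$ by a unitary. So we may use
a basis adapted to the isotypical decomposition
$W=\bigoplus_iW_i\otimes\C^{k_i}$. By Schur's lemma
$Y=\bigoplus_i1\otimes Y_i$, with $Y_i$ acting on $\C^{k_i}\otimes W'$, and
then $Y^\gamma=\bigoplus_i1\otimes Y_i^\gamma$. By the singular value
decomposition it is enough to treat $Y_i=uv^*$ with $u,v$ unit vectors. If
$(s_a)$ and $(t_a)$ are their Schmidt coefficients, the triangle inequality
gives $\|(uv^*)^\gamma\|_1\leq(\sum_as_a)(\sum_at_a)\leq k_i$.
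\end{proof}

\section{Partial transposes and double cosets}

Eggeling and Werner \cite{ew} observed that $\tau|\sigma^{\Gamma_A}|=d^{-j}$ if
the permutation $\sigma$ moves exactly $j$ points out of $A$. Summing this over
all such $\sigma$ is wasteful, so we shall treat them together.

Fix a disjoint decomposition $[n]=A\cup B\cup C$, with $|A|=p\geq1$,
$|B|=q\geq1$ and $C$ possibly empty. Write $\Gamma=\Gamma_A$ and
$H=S_A\times S_B\times S_C$. The cosets $\sigma H$ in $S_{A\cup B}\times S_C$
correspond to the $p$-subsets $\sigma(A)$ of $A\cup B$. The double cosets of
$H$ are therefore
\[
\Omega_j=\{\sigma\in S_{A\cup B}\times S_C\;:\;|\sigma(A)\cap B|=j\},\qquad
0\leq j\leq\min(p,q),
\]
and $|\Omega_j|=\binom pj\binom qj|H|$.

Let $x\geq0$ be an element of $\C[S_{A\cup B}\times S_C]$ with $x(e)=1$, and
put $x_j=\sum_{\sigma\in\Omega_j}x(\sigma)\sigma$. Fix $j\geq1$. Let
$w\in\Omega_j$ be a product of $j$ disjoint transpositions between $A$ and $B$,
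and put $\Phi=w^\Gamma$. Define two $H\times H$ matrices by
\[
Y_e(h,h')=x(hh'^{-1}),\qquad Y_w(h,h')=x(hwh'^{-1}).
\]
They act on $\ell^2(H)=\ell^2(S_A)\otimes\ell^2(S_B\times S_C)$, and $\gamma$
will denote transposition of the first factor in the basis $S_A$. For any
$H\times H$ matrix $Y$ put
\[
\Psi(Y)=\frac1{|H|}\binom pj\binom qj\sum_{h,h'\in H}Y(h,h')\,h\,\Phi\,h'^{-1}.
\]

\begin{lemma}\label{factor}
(i) $x_j^\Gamma=\Psi(Y_w^\gamma)$.

\noi (ii) $Y_e+Y_w\geq0$ and $Y_e-Y_w\geq0$. Consequently $Y_w$ is Hermitian
and $\|Y_w\|_1\leq|H|$.

\noi (iii) If $Y\geq0$, then $\Psi(Y)\geq0$ and
\[
\tau(\Psi(Y))\leq z_+\,\frac{\binom pj\binom qj}{\binom dj}\,\frac{\tr Y}{|H|}.
\]

\noi (iv) $\|Y_w^\gamma\|_1\leq\kappa_j|H|$, where $\kappa_j=p^jD(p-1)$. If $x$
commutes with $S_A$, the same bound holds with $\kappa_j=j!$.
\end{lemma}

\begin{proof}
(i) The map $(h,h')\mapsto hwh'^{-1}$ takes each value in $\Omega_j$ equally
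often, so
\[
x_j=\frac1{|H|}\binom pj\binom qj\sum_{h,h'}Y_w(h,h')\,hwh'^{-1}.
\]
Write $h=ab$ and $h'=a'b'$, with $a,a'\in S_A$ and $b,b'\in S_B\times S_C$. The
transpose of a permutation matrix is its inverse, and hence
\[
(hwh'^{-1})^\Gamma=(a'b)\,\Phi\,(ab')^{-1}.
\]
Since $Y_w^\gamma(a'b,ab')=Y_w(ab,a'b')$, the formula follows.

(ii) Evaluate the positive form with matrix $(x(\sigma\sigma'^{-1}))$ at the
vector $\sum_{h\in H}c_h(h\pm hw)$. Because $w^2=e$, the value is
$2c^*(Y_e\pm Y_w)c$. Thus $Y_w$ is the difference of the positive matrices
$(Y_e\pm Y_w)/2$, whose traces add up to $\tr Y_e=|H|$.

(iii) By linearity we may assume $Y=cc^*$. Put $y=\sum_hc_hh$. Then
$\sum Y(h,h')h\Phi h'^{-1}=y\Phi y^*\geq0$. Applying Lemma \ref{basic}(ii),
Lemma \ref{twirl} and Lemma \ref{basic}(i) in turn, we get
\[
\tau(y\Phi y^*)=\tau\bigl(y\,T_A(\Phi)\,y^*\bigr)
\leq\binom dj^{-1}\tau(yy^*)\leq\binom dj^{-1}z_+\sum_h|c_h|^2.
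\]

(iv) Let $K\cong S_{p-j}$ be the group of permutations of those points of $A$
that $w$ fixes. It commutes with $w$, so $Y_w(hk,h'k)=Y_w(h,h')$ for $k\in K$.
In other words, $Y_w$ commutes with the right action of $K$ on $\ell^2(S_A)$.
This action is a sum of $p!/(p-j)!$ regular representations. Its multiplicities
are at most $p^jD(p-j)\leq p^jD(p-1)$, since $D$ is nondecreasing by the
branching rule.

If $x$ commutes with $S_A$, then also $Y_w(ah,ah')=Y_w(h,h')$ for $a\in S_A$.
So $Y_w$ commutes with the two-sided action of $S_A\times K$ on
$\ell^2(S_A)\cong\bigoplus_{\mu\vdash p}V^\mu\otimes V^\mu$. By the branching
rule, the multiplicity of $V^\mu\otimes V^\nu$, for $\nu\vdash p-j$, is the
number of ways of growing $\nu$ to $\mu$ one box at a time. This is at most
$j!$.

In both cases Lemma \ref{mult} and part (ii) finish the proof.
\end{proof}

When $A$ is a single point, $\gamma$ is the identity map and the lemma gives an
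operator inequality.

\begin{theorem}\label{onestep}
Let $1\leq k<n$, let $x\in\C[S_{k+1}]$ be positive with $x(e)=1$, and let $x_0$
be the part of $x$ supported on $S_k$. Then, for both signs,
\[
\bigl(x_0X_{k+1}\pm(x-x_0)\bigr)^{\Gamma_{\{k+1\}}}\geq0.
\]
\end{theorem}

\begin{proof}
We may assume $n=k+1$. Take $A=\{k+1\}$, $B=[k]$ and $j=1$. Then $x-x_0=x_1$,
and $x_1^\Gamma=\Psi(Y_w)$ by Lemma \ref{factor}(i). Moreover
\[
\Psi(Y_e)^\Gamma=\frac k{k!}\sum_{h,h'\in S_k}x(hh'^{-1})\,(hh'^{-1})
(h'wh'^{-1})=x_0X_{k+1},
\]
because $h'wh'^{-1}$ equals each transposition $(i\;\,k+1)$ for $(k-1)!$ values
of $h'$. The operators in the statement are thus $\Psi(Y_e\pm Y_w)$. They are
positive by Lemma \ref{factor}(ii) and (iii).
\end{proof}

For general $A$ we obtain a bound on how well a test can detect the twirl on
$A$.

\begin{theorem}\label{cut}
Let $d\geq n^2$, let $\rho$ be a state lying in $\C[S_{A\cup B}\times S_C]$,
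and let $M$ be a test with $0\leq M^{\Gamma_A}\leq1$. Put
$\Delta=|\tr(M(\rho-T_A(\rho)))|$.

\noi (i) If $\rho$ commutes with $S_A$, then $\Delta\leq4pq/d$.

\noi (ii) In all cases $\Delta\leq4p^2q\,D(p-1)/d$.
\end{theorem}

\begin{proof}
Let $x$ represent $\rho$. Split the Hermitian matrix $Y_w^\gamma$ into its
positive and negative parts. Lemma \ref{factor} then gives
\[
\tau|x_j^\Gamma|\leq z_+\kappa_j\,\frac{\binom pj\binom qj}{\binom dj}
\leq z_+\,\frac{\kappa_j}{j!}\Bigl(\frac{pq}d\Bigr)^j,\qquad j\geq1,
\]
where we used $\binom qj/\binom dj\leq(q/d)^j$. The twirl fixes $x_0$, so
$x-T_A(x)=\sum_{j\geq1}(x_j-T_A(x_j))$. This operator has trace zero, and
$\|M^\Gamma-\frac12\|\leq\frac12$. By Lemma \ref{basic}(ii),
\[
\bigl|\tau\bigl(M(x-T_A(x))\bigr)\bigr|
=\bigl|\tau\bigl((M^\Gamma-\tfrac12)(x-T_A(x))^\Gamma\bigr)\bigr|
\leq\sum_{j\geq1}\tau|x_j^\Gamma|.
\]
We have $\tau(x)\geq z_-$, and (\ref{ratio}) gives $z_+/z_-\leq3$ when
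$d\geq n^2$. Therefore
\begin{equation}\label{series}
\Delta\leq3\sum_{j\geq1}\frac{\kappa_j}{j!}\Bigl(\frac{pq}d\Bigr)^j.
\end{equation}

(i) Here $\kappa_j=j!$ and $pq/d\leq1/4$, so the series is at most
$\frac43\,pq/d$.

(ii) Put $y=p^2q/d$. If $y\geq1/4$ there is nothing to prove, since
$\Delta\leq1$. Otherwise the series in (\ref{series}) is at most
$D(p-1)\sum_{j\geq1}y^j\leq\frac43\,y\,D(p-1)$.
\end{proof}

\section{Jucys--Murphy elements and the collision test}

In this section every coalition holds one qudit.

For separable tests the tool is a classical inequality of Schur \cite{s}. We
include the short proof by triangularization (see \cite{ma}). Put
$\alpha=\sum_\sigma\sgn(\sigma)\sigma$. This is $n!$ times the projection onto
the antisymmetric tensors, so $\alpha\geq0$ and
$\tau(\alpha)=n!\binom dn d^{-n}=z_-$.

\begin{lemma}\label{schur}
Let $x\in\C[S_n]$ be positive with $x(e)=1$. Then
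$\langle v,xv\rangle\geq\langle v,\alpha v\rangle$ for every product vector
$v=v_1\otimes\cdots\otimes v_n$.
\end{lemma}

\begin{proof}
The right hand side is the Gram determinant of $v_1,\ldots,v_n$, so we may
assume that these vectors are independent. Let $u_1,\ldots,u_n$ be their
Gram--Schmidt orthonormalization. Put $u=u_1\otimes\cdots\otimes u_n$ and
$g=\prod_i\langle u_i,v_i\rangle$. The Gram determinant is $|g|^2$.

The vectors $\sigma u$ are orthonormal. Since $\langle u_i,v_l\rangle=0$ for
$i>l$, the product $\langle\sigma u,\sigma'v\rangle$ is $g$ if
$\sigma=\sigma'$ and is $0$ otherwise. Write $x=y^*y$, so that
$\sum_\sigma|y(\sigma)|^2=1$. Then $\|yu\|=1$ and $\langle yu,yv\rangle=g$, and
hence $\langle v,xv\rangle=\|yv\|^2\geq|g|^2$.
\end{proof}

For PPT tests we use Theorem \ref{onestep} instead.

\begin{lemma}\label{defect}
Let $x\in\C[S_n]$ be positive with $x(e)=1$. There is a number
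$\delta(x)\geq0$ with the following properties.

\noi (i) $\tau(Mx)\geq\tau(M)-\delta(x)$ for every PPT test $M$.

\noi (ii) $2\delta(x)+\tau(x)\leq z_+$.

\noi (iii) If $z_-\geq1/2$, then $\delta(x)\leq1-z_-$.
\end{lemma}

\begin{proof}
Let $x^{(k)}$ be the part of $x$ supported on $S_k$. It is positive, and we
have $x^{(1)}=1$ and $x^{(n)}=x$. For $1\leq k<n$ put
\[
R_k^\pm=\tfrac12\Bigl(x^{(k)}X_{k+1}\pm\bigl(x^{(k+1)}-x^{(k)}\bigr)\Bigr),
\qquad a_k^\pm=\tau(R_k^\pm).
\]
By Theorem \ref{onestep}, transposing the factor $k+1$ makes $R_k^\pm$
positive. In particular $a_k^\pm\geq0$. Define $\delta(x)=\sum_ka_k^-$.

Write $s_k=\tau(x^{(k)})$. Multiplying $\sigma\in S_k$ by $(i\;\,k+1)$ merges
two cycles, so $\tau(x^{(k)}X_{k+1})=ks_k/d$. Thus
\begin{equation}\label{rec}
a_k^++a_k^-=\frac kd\,s_k,\qquad a_k^+-a_k^-=s_{k+1}-s_k.
\end{equation}

(i) We have $x=1+\sum_k(R_k^+-R_k^-)$. The trace of a product is unchanged when
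the same partial transpose is applied to both operators. Hence
$\tau(MR_k^+)\geq0$ and $\tau(MR_k^-)\leq a_k^-$.

(ii) By (\ref{rec}), $s_{k+1}\leq(1+k/d)s_k$. Summing (\ref{rec}) over $k$
therefore gives
\[
2\delta(x)+\tau(x)=1+\sum_{k=1}^{n-1}\frac kd\,s_k
\leq1+\sum_{k=1}^{n-1}\frac kd\prod_{i=1}^{k-1}\Bigl(1+\frac id\Bigr)=z_+.
\]

(iii) Put $\pi_k=\prod_{i=k}^{n-1}(1-i/d)$. Then $\pi_1=z_-$, $\pi_n=1$, and
every $\pi_k$ is at least $1/2$. By (\ref{rec}) we have
$a_k^-=ks_k/d-a_k^+$ and $s_{k+1}=(1-k/d)s_k+2a_k^+$. It follows that
\[
a_k^-+(1-\pi_{k+1})s_{k+1}=(1-\pi_k)s_k+(1-2\pi_{k+1})a_k^+\leq(1-\pi_k)s_k.
\]
Summing over $k$, we get $\delta(x)\leq(1-\pi_1)s_1=1-z_-$.
\end{proof}

Let $\Sigma_m$ denote the symmetric state on $m$ qudits, that is, the
normalized projection onto the symmetric tensors. Measure it in the standard
basis. A given string in which the $d$ symbols occur $m_1,\ldots,m_d$ times
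then has probability
\begin{equation}\label{urn}
\frac{m_1!\cdots m_d!}{d(d+1)\cdots(d+m-1)}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main-exact}]
Put $\theta=z_-/z_+=1-b(n,d)$. The antisymmetric state never produces a
collision. By (\ref{urn}), the symmetric state avoids one with probability
$\theta$. So $\beta_{\LOCC}(n,d)\geq b(n,d)$, and only the upper bounds remain.

Let $x,x'$ represent $\rho,\rho'$, and let $M$ be a test. Put
$\eta=1-\tr(M(\rho-\rho'))$. Then
\begin{equation}\label{eta}
\eta=\frac{\tau((1-M)x)}{\tau(x)}+\frac{\tau(Mx')}{\tau(x')}
\geq\frac{\tau((1-M)x)+\tau(Mx')}{\max\{\tau(x),\tau(x')\}},
\end{equation}
since both numerators are nonnegative.

(i) Let $M$ be separable. By Lemma \ref{schur} the last numerator is at least
$\tau((1-M)\alpha)+\tau(M\alpha)=z_-$. The denominator is at most $z_+$, so
$\eta\geq\theta$.

Now let $M$ be PPT. By Lemma \ref{defect}(i), applied to $1-M$ and to $M$, the
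last numerator in (\ref{eta}) is at least $1-\delta(x)-\delta(x')$. The
resulting bound is symmetric in $x$ and $x'$, so we may assume
$\tau(x)\geq\tau(x')$. If $z_-\geq1/2$, Lemma \ref{defect}(iii) for $x'$ gives
\begin{equation}\label{eta2}
\eta\geq\frac{z_--\delta(x)}{\tau(x)}.
\end{equation}

(ii) Suppose $\theta\geq1/2$. Then $z_-\geq1/2$, and Lemma \ref{defect}(ii)
gives
\[
\delta(x)\leq\tfrac12\bigl(z_+-\tau(x)\bigr)\leq\theta\bigl(z_+-\tau(x)\bigr)
=z_--\theta\,\tau(x).
\]
By (\ref{eta2}), $\eta\geq\theta$. If $d\geq3n^2/2$, the exponent in
(\ref{ratio}) is at most $2/3<\ln2$, so that $\theta\geq1/2$.

(iii) Put $y=n(n-1)/(2d)$ and $t=1-2y$. We must show $\eta\geq t$, and we may
assume $t>0$. We have $\theta=\prod_k(1-2k/(d+k))\geq t$, so by part (ii) we
may also assume $t<1/2$.

Now $z_-\geq1-y>1/2$, and so $t\leq2z_--1$. Also
$z_++2z_-\leq\exp(y)+2\exp(-y)\leq3$, because $1\leq\exp(y)\leq2$. Using Lemma
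\ref{defect}(ii) and (iii), we obtain
\begin{align*}
\delta(x)+t\,\tau(x)&\leq(1-2t)\delta(x)+tz_+
\leq(1-2t)(1-z_-)+tz_+\\
&=1-z_-+t(z_++2z_--2)\leq1-z_-+t\leq z_-.
\end{align*}
By (\ref{eta2}), $\eta\geq t$.
\end{proof}

\begin{example}
For three and four parties the optimal LOCC biases are
\[
b(3,d)=\frac{6d}{(d+1)(d+2)},\qquad
b(4,d)=\frac{12(d^2+1)}{(d+1)(d+2)(d+3)}.
\]
Part (ii) of the theorem shows that these are also the optimal PPT biases for
$d\geq9$ and $d\geq18$ respectively.
\end{example}

\section{Coalitions: upper and lower bounds}

We return to an arbitrary pattern $\cP$ and assume $d\geq n^2$. The upper
bounds follow from the usual hybrid argument, in which one block is twirled at
a time. We start with the smallest block, so that each block is compared only
with blocks at least as large as itself.

\begin{lemma}\label{upper}
$\beta^{\inv}_{\PPT}(\cP,d)\leq8N(\cP)/d$ and
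$\beta_{\PPT}(\cP,d)\leq8n_2L(\cP)/d$.
\end{lemma}

\begin{proof}
Let $M$ be a PPT test and $\rho$ a Werner state, and define
$\rho_r,\ldots,\rho_1$ as in Lemma \ref{basic}(iii). For $2\leq j\leq r$, that
lemma allows us to apply Theorem \ref{cut} to $\rho_j$, with
\[
A=P_j,\qquad B=P_1\cup\cdots\cup P_{j-1},\qquad C=P_{j+1}\cup\cdots\cup P_r.
\]
Since $T_A(\rho_j)=\rho_{j-1}$, we get
\[
|\tr(M(\rho-\rho_1))|\leq\frac4d\sum_{j=2}^r(n_1+\cdots+n_{j-1})\,n_j^2\,
D(n_j-1)\leq\frac{4n_2L(\cP)}d.
\]
If $\rho$ commutes with $S_\cP$, so does every $\rho_j$, and Theorem
\ref{cut}(i) gives the bound $4N(\cP)/d$ instead. Finally, if $\rho'$ is
$\cP$-equivalent to $\rho$ then $\rho'_1=\rho_1$, and we add the bounds for the
two states.
\end{proof}

The first lower bound uses collisions between different coalitions.

\begin{lemma}\label{lower1}
$\beta^{\inv}_{\LOCC}(\cP,d)\geq N(\cP)/(4d)$.
\end{lemma}

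\begin{proof}
Write $N=N(\cP)$. Let $\rho=\Sigma_{n_1}\otimes\cdots\otimes\Sigma_{n_r}$ and
$\rho'=\Sigma_n$. Both states commute with $S_\cP$ and have expectation $1$ on
each of its elements. Measure all qudits in the standard basis, and accept if
no symbol occurs in two different blocks.

Under $\rho$, two qudits in different blocks agree with probability $1/d$. So
the test accepts $\rho$ with probability at least $1-N/d\geq1/2$. By
(\ref{urn}), every accepted string is more likely under $\rho$ than under
$\rho'$ by the factor
\[
\prod_{j=1}^r\prod_{l=0}^{n_j-1}\Bigl(1+\frac{n_1+\cdots+n_{j-1}}{d+l}\Bigr)
\geq1+\frac N{d+n}.
\]
The bias is therefore at least $\frac12N/(d+n+N)$, and $n+N\leq d$.
\end{proof}

Eggeling and Werner \cite{ew} remark that their scheme fails if the parties
already share enough entanglement to teleport a qudit. For the second lower
bound we show that a Werner state can supply such entanglement itself, in the
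factors $V^\lambda$ of (\ref{sw}). We store it as a GHZ state, so that it can
be directed to whichever two coalitions turn out to need it.

\begin{lemma}\label{lower2}
Let $m\leq n_2$ satisfy $D(m-1)\geq2$, and let $P_1,\ldots,P_s$ be the blocks
of size at least $m$. Put $u_i=n_i-m+1$ and $N'=\sum_{i<j\leq s}u_iu_j$. Then
\[
\beta_{\LOCC}(\cP,d)\geq\frac1{128}\min\Bigl\{1,\frac{N'D(m-1)}d\Bigr\}.
\]
\end{lemma}

\begin{proof}
Write $D=D(m-1)$ and $u=u_1+\cdots+u_s$. Note that $s\geq2$.

\emph{The states.} Choose $\lambda\vdash m-1$ with $\dim V^\lambda=D$, and an
orthonormal basis $v_1,\ldots,v_D$ of $V^\lambda$. In each of
$P_1,\ldots,P_s$ set aside $m-1$ qudits. Their state space contains
$Q^\lambda\otimes V^\lambda$. On all the qudits set aside, let $\omega$ be the
tensor product of the maximally mixed state on $(Q^\lambda)^{\otimes s}$ and
the pure state with vector $D^{-1/2}\sum_av_a^{\otimes s}$. Call the other $u$
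qudits of these blocks \emph{spare}. Define
\[
\rho=\omega\otimes\Sigma_{u_1}\otimes\cdots\otimes\Sigma_{u_s},\qquad
\rho'=\omega\otimes\Sigma_u,
\]
where in both cases the blocks of size less than $m$ are maximally mixed.

The state $\omega$ commutes with every $U_{P_i}$, so $\rho$ and $\rho'$ are
Werner states. The state $\Sigma_u$ is supported on the tensor product of the
$s$ symmetric subspaces, and this product is irreducible under $U(d)^s$. Hence
twirling all the blocks sends both $\rho$ and $\rho'$ to $\rho$. By Lemma
\ref{basic}(iii) the two states are $\cP$-equivalent.

\emph{The test.} Put $h=\min\{D,d\}$, $g=\lfloor d/h\rfloor$ and $\pi=h/d$.
Then $h\geq2$ and $g\pi\geq1/2$. Write $\C^d$ as an orthogonal sum
$W_0\oplus W_1\oplus\cdots\oplus W_g$ with $\dim W_l=h$ for $l\geq1$. Each
spare qudit is measured with the projections onto these subspaces, and its
label $l$ is announced. Let $Z$ be the number of pairs of spare qudits that lie
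in different blocks and have the same nonzero label.

If $Z=0$, reject. Otherwise take the first such pair in some fixed order, and
let $l$ be its label. The other $s-2$ coalitions measure their copies of
$V^\lambda$ in the Fourier basis and announce the outcomes. This leaves the two
coalitions holding the pair with a known maximally entangled state of dimension
$D\geq\dim W_l$. One of them teleports its member of the pair to the other. The
latter measures the flip of the pair and accepts if the outcome is $-1$.

The projection onto the observed labels commutes with this flip, so $\rho'$ is
never accepted. Under $\rho$, conditionally on the labels, the two qudits are
independent. Each of them is invariant under the unitary group of $W_l$, and so
is maximally mixed on $W_l$. The outcome $-1$ then has probability
$(1-1/h)/2\geq1/4$. Thus the bias is at least $\frac14\Pr_\rho(Z>0)$.

\emph{The estimate.} Under $\rho$ the labels in different blocks are
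independent. A spare qudit has a given nonzero label with probability $\pi$.
Two spare qudits in one block have given nonzero labels with probability at
most
\[
\frac{h(h+1)}{d(d+1)}\leq\frac32\,\pi^2.
\]
Since $N'\geq u-1\geq u/2$, the mean $\mu=\E Z=N'g\pi^2$ satisfies
$\mu\geq N'\pi/2\geq u\pi/4$.

Expand $\E Z^2$ as a sum over two of the $N'$ possible pairs. Any block
contains at most two of the qudits involved. Equal pairs contribute $\mu$.
Disjoint pairs contribute at most $\frac94\mu^2$. Pairs with exactly one qudit
in common contribute at most $2uN'\cdot\frac32g\pi^3=3u\pi\mu\leq12\mu^2$. By
the Cauchy--Schwarz inequality,
\[
\Pr\nolimits_\rho(Z>0)\geq\frac{\mu^2}{\mu+15\mu^2}\geq\frac{\min\{1,\mu\}}{16}.
\]
Finally, $\mu\geq N'\pi/2\geq\frac12\min\{1,N'D/d\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main-inv} and \ref{main-gen}]
Lemmas \ref{upper} and \ref{lower1} give everything except the lower bound in
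Theorem \ref{main-gen}. Write $L(\cP)=\sum_{m=1}^{n_2}L_m$, where
\[
L_m=D(m-1)\sum_{i<j,\;n_j=m}n_in_j,
\]
and choose $m$ with $L_m\geq L(\cP)/n_2$. There are two cases.

(a) $D(m-1)=1$. Then $N(\cP)\geq L_m$, and Lemma \ref{lower1} suffices.

(b) $D(m-1)\geq2$. In Lemma \ref{lower2} we have $u_i\geq n_i/m$. Hence
$N'D(m-1)\geq L_m/m^2\geq L(\cP)/n_2^3$, and that lemma gives the result.
\end{proof}

\begin{corollary}\label{poly}
For each $n\geq2$ let $\cP_n$ be a pattern on $[n]$, with second largest block
of size $n_2$. There is a polynomially bounded sequence $d(n)\geq n^2$ with
$\beta_{\LOCC}(\cP_n,d(n))\to0$ if and only if $n_2=O(\log n/\log\log n)$. The
same is true for $\beta_{\PPT}$.
\end{corollary}

\begin{proof}
We have $D(n_2-1)\leq L(\cP_n)\leq n^2D(n_2-1)$. By Theorem \ref{main-gen},
such a sequence exists exactly when $D(n_2-1)$ is polynomially bounded in $n$.
The squares of the dimensions of the irreducible representations of $S_m$ add
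up to $m!$, and there are $e^{O(\sqrt m)}$ of these representations. So
$\log D(m)\sim\frac12m\log m$, and the condition becomes
$n_2\log n_2=O(\log n)$.
\end{proof}

For instance, suppose that a small fixed bias is required for all equivalent
pairs of Werner states. When the $n$ parties act separately, $(2+o(1))\log_2n$
qubits per site are enough. Against two coalitions of size $n/2$, the number
needed is $(\frac14+o(1))\,n\log_2n$. Particular states can do much better than
this worst case, as the next example shows.

\begin{example}
For $0\leq k<n$, let $\xi_k$ be the normalized projection onto the summand of
(\ref{sw}) indexed by the hook $(n-k,1^k)$. Put
\[
\rho=2^{2-n}\sum_{k\text{ even}}\binom{n-1}k\xi_k,\qquad
\rho'=2^{2-n}\sum_{k\text{ odd}}\binom{n-1}k\xi_k.
\]
For $n=4$ these are the ``strongest hiding'' states of \cite{ew}. They are
orthogonal, so a global measurement reads the bit without error.

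The module $V^{(n-k,1^k)}$ is the $k$th exterior power of $V^{(n-1,1)}$.
Therefore $\tr((\rho-\rho')\sigma)$ is $2^{2-n}$ times the determinant of
$1-\sigma$ on $V^{(n-1,1)}$. This determinant vanishes unless $\sigma$ is an
$n$-cycle. So the two states are $\cP$-equivalent for every pattern $\cP$, and
they commute with $S_n$. By Theorem \ref{main-inv}, the bias is at most
$4n^2/d$ as long as the qudits are not all held by one coalition.
\end{example}

We end with an application to measurements on several copies of an unknown
state. Lower bounds for distinguishing spectra with matching moments, when only
$t$ copies can be measured jointly, were obtained by Ye, Liu and Deng
\cite{yld} and by Zeng \cite{z}. The bound in \cite[Proposition 2.2]{z} is
$\Omega(\sqrt d/(m\sqrt{\ln m}))$, for a pair of spectra of length $m$ padded
with zeros. The bound below does not depend on $t$ or on the spectra.

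\begin{corollary}\label{batch}
Let $\zeta,\zeta'$ be states on $\C^d$ with $\tr\zeta^k=\tr\zeta'^k$ for
$1\leq k\leq t$. Consider an adaptive protocol that measures $n$ copies of an
unknown state in batches of $t$, keeping only classical information between
batches. Suppose that, for every unitary $U$, it accepts $U\zeta U^*$ with
probability at least $2/3$ and accepts $U\zeta'U^*$ with probability at most
$1/3$. Then $n\geq\sqrt{d/12}$.
\end{corollary}

\begin{proof}
We may assume $d\geq n^2$. The states $\rho=T_{[n]}(\zeta^{\otimes n})$ and
$\rho'=T_{[n]}(\zeta'^{\otimes n})$ are Werner states commuting with $S_n$. The
expectation of a permutation in $\rho$ is the product of the numbers
$\tr\zeta^k$ over its cycle lengths $k$, and similarly for $\rho'$. So the two
states agree on every permutation preserving the batches.

If there is only one batch, then $\rho=\rho'$ and no such protocol exists.
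Otherwise the batches form a pattern $\cP$, and the protocol is an LOCC test
with bias at least $1/3$. Theorem \ref{main-inv} gives
$1/3\leq8N(\cP)/d\leq4n^2/d$.
\end{proof}

\end{document}
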